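\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{titlesec}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newlist{romanlist}{enumerate}{1}
\setlist[romanlist]{label={\rm(\roman*)},itemsep=0pt,topsep=3pt}
\newlist{alphlist}{enumerate}{1}
\setlist[alphlist]{label={\rm(\alph*)},itemsep=0pt,topsep=3pt}

\titlelabel{\thetitle.\ }
\titleformat*{\section}{\normalsize\bfseries\centering}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Quasi-convex subsequences of null sequences\\ in abelian groups}
\author{Claude}
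\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the characters of an abelian topological group $G$ separate its points, then every null sequence in $G$ whose terms have order at least $4$ has a quasi-convex subsequence. The argument is elementary and uses no structure theory. It yields short proofs of the theorems of Dikranjan and Luk\'acs that describe the groups without non-trivial quasi-convex null sequences among:
\begin{alphlist}
\item bounded precompact abelian groups;
\item minimal abelian groups;
\item totally minimal or $\omega$-bounded abelian groups.
\end{alphlist}
It also answers their question on arbitrary locally precompact abelian groups.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simpler proof of the characterizations obtained by Dikranjan and Luk\'acs in \cite{DL3}, and in doing so to settle the second problem raised there.

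All groups below are abelian, and all group topologies are Hausdorff. We write $\T:=\mathbb{R}/\Z$, and $\|t\|$ for the distance from $t\in\T$ to $0$. Real numbers also stand for their cosets in $\T$. A \emph{character} of $G$ is a continuous homomorphism $G\to\T$, and $\widehat G$ is the group of characters. For a positive integer $n$, we put $G[n]:=\{g\in G\mid ng=0\}$, and we call $G$ \emph{bounded} if $G=G[n]$ for some $n$. The cyclic group of order $n$ is denoted by $\Z_n$. The following analogue of convexity goes back to Vilenkin (cf.~\cite{Vil}).

\begin{definition}
The \emph{polar} and the \emph{quasi-convex hull} of $E\subseteq G$ are
\begin{align*}
E^\triangleright&:=\{\chi\in\widehat G\mid \|\chi(x)\|\le\tfrac14 \text{ for all } x\in E\},\\
Q(E)&:=\{y\in G\mid \|\chi(y)\|\le\tfrac14 \text{ for all } \chi\in E^\triangleright\}.
\end{align*}
One calls $E$ \emph{quasi-convex} when $Q(E)=E$. A sequence $\{x_n\}$ is \emph{null} if it tends to $0$. It is \emph{quasi-convex} (respectively, \emph{non-trivial}) if $\{0\}\cup\{\pm x_n\mid n\ge1\}$ is quasi-convex (respectively, infinite).
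\end{definition}

\begin{definition}
A topological group $G$ is:
\begin{alphlist}
\item \emph{maximally almost periodic} (\emph{MAP}) if its characters separate its points;
\item \emph{(locally) precompact} if its completion $\widetilde G$ is (locally) compact;
\item \emph{minimal} if it carries no strictly coarser Hausdorff group topology;
\item \emph{totally minimal} if all its Hausdorff quotients are minimal;
\item \emph{$\omega$-bounded} if each countable subset lies in a compact subgroup.
\end{alphlist}
A subgroup $H$ of $G$ is \emph{sequentially open} if every null sequence of $G$ is eventually in $H$.
\end{definition}

Groups of types (c), (d), and (e) are precompact (see Theorem~\ref{thm:min} for the first two), and locally precompact groups are MAP.

Dikranjan and Luk\'acs determined the groups without non-trivial quasi-convex null sequences first among locally compact groups (cf.~\cite{DL2}), and then among bounded precompact, minimal, totally minimal, and $\omega$-bounded groups (cf.~\cite[Theorems~C, D, and~E]{DL3}). Their method is to compute quasi-convex hulls of explicit sequences in $\T$, in the $p$-adic integers, and in products of cyclic groups (cf.~\cite{DL1,DL2,DL3}), and then to locate one of these groups by means of the structure theory of exotic tori and pro-finite groups. We show that a single selection argument replaces all of these constructions.

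\begin{Ltheorem}\label{thm:sub}
Let $\{a_j\}$ be a null sequence in a MAP abelian group such that $2a_j\neq0$ and $3a_j\ne0$ for every $j$. Then $\{a_j\}$ has a non-trivial quasi-convex subsequence.
\end{Ltheorem}

\begin{Ltheorem}\label{thm:MAP}
For every MAP abelian group $G$, the following are equivalent:
\begin{romanlist}
\item every quasi-convex null sequence in $G$ is trivial;
\item $G[2]$ or $G[3]$ is sequentially open in $G$.
\end{romanlist}
\end{Ltheorem}

For bounded precompact groups, Theorem~\ref{thm:MAP} is \cite[Theorem~C]{DL3}. Whether (i) implies (ii) for all (locally) precompact groups is the second problem of \cite{DL3}; we know of no earlier answer. Theorems~\ref{thm:sub} and~\ref{thm:MAP} are proved in \S\ref{sect:sub}, directly from the definitions.

Once Theorem~\ref{thm:MAP} is available, the other two characterizations require no further work with quasi-convex sets. We derive them in \S\ref{sect:compact}.

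\begin{Ltheorem}[{\cite[Theorem~D]{DL3}}]\label{thm:minimal}
For every minimal abelian group $G$, the following are equivalent:
\begin{romanlist}
\item every quasi-convex null sequence in $G$ is trivial;
\item $G\cong P\times F$, where $F$ is finite, and $P$ is a minimal bounded $p$-group, $p\in\{2,3\}$, in which every quasi-convex null sequence is trivial;
\item $G[2]$ or $G[3]$ is sequentially open in $G$;
\item some compact subgroup $\Z_2^\kappa$ or $\Z_3^\kappa$ of $G$, with $\kappa$ a cardinal, is sequentially open in $G$.
\end{romanlist}
\end{Ltheorem}

\begin{Ltheorem}[{\cite[Theorem~E]{DL3}}]\label{thm:omega}
If the abelian group $G$ is $\omega$-bounded or totally minimal, then the following are equivalent:
\begin{romanlist}
\item every quasi-convex null sequence in $G$ is trivial;
\item $G[2]$ or $G[3]$ is open in $G$;
\item $2G$ or $3G$ is finite.
\end{romanlist}
For totally minimal $G$, a further equivalent condition is:
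\begin{romanlist}[start=4]
\item $G\cong\Z_p^\kappa\times F$ for some $p\in\{2,3\}$, cardinal $\kappa$, and finite group $F$.
\end{romanlist}
\end{Ltheorem}

The model for Theorem~\ref{thm:sub} is the sequence of unit vectors in a product of cyclic groups, whose quasi-convexity was shown in \cite{DL2} by combining multiples of the coordinate characters. We observe that a thin subsequence of any null sequence has approximate coordinate characters, and that approximate ones suffice. They are found by a gliding hump argument like that of the Bessaga--Pe\l czy\'nski selection principle (cf.~\cite{BP}). Related selections occur in the theory of interpolation and $\varepsilon$-Kronecker sets (cf.~\cite{GaHe,GrHa}). The easy implication of Theorem~\ref{thm:MAP} adapts the argument of \cite{DL2} for groups of exponent $2$ or $3$, and in \S\ref{sect:compact} we follow \cite{DL3} in showing first that the completion is bounded.

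No result of \cite{DL1,DL2,DL3} is used in our proofs. The counterexamples and the explicit sequences in \cite[Theorems~A, B, and~F]{DL3} are not needed for the characterizations, and we do not revisit them.

\section{Preliminaries}

The only property of quasi-convex hulls that we need is a variant of the familiar fact that $\|t\|\le\frac1{4N}$ whenever $\|t\|,\|2t\|,\ldots,\|Nt\|\le\frac14$ (cf.~\cite{Ban}).

\begin{lemma}\label{lemma:sum}
Let $E\subseteq G$, let $\{\chi_n\}$ be a finite or infinite sequence in $\widehat G$, and let $N$ be a positive integer. If the inequality
\[
\sum_n\|\chi_n(x)\|\le\frac1{4N}
\]
holds for every $x\in E$, then it holds for every $x\in Q(E)$.
\end{lemma}

\begin{proof}
It suffices to treat finite sequences. By repeating each character $N$ times, we may also assume that $N=1$. Let $y\in Q(E)$. Each $\chi_n$ is in $E^\triangleright$, so after changing signs, $\chi_n(y)$ is represented by a real number $t_n\in[0,\frac14]$. Each $\chi_1+\cdots+\chi_k$ is also in $E^\triangleright$, so the real sums $t_1+\cdots+t_k$ avoid the interval $(\frac14,\frac34)$. They grow in steps of at most $\frac14$, and therefore never exceed $\frac14$.
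\end{proof}

The rest of this section is used only in \S\ref{sect:compact}. Recall that homomorphisms into a divisible group extend from subgroups, that a countable group embeds into a countable divisible one, and that a bounded group is a direct sum of cyclic groups (cf.~\cite{Fuchs}). From Pontryagin duality, we use the following facts about a compact group $K$ (cf.~\cite{HR}):
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item the dual of a quotient $A$ of $\widehat K$ is a closed subgroup of $K$, metrizable if $A$ is countable;
\item the dual of $nK$ is isomorphic to $n\widehat K$, so one is finite if and only if the other is;
\item if $p$ is prime and $pK=0$, then $K\cong\Z_p^\kappa$ for some cardinal $\kappa$.
\end{itemize}
As in \cite{DL3}, we also rely on the classical theorems on minimal groups (see \cite{DPS} for an account).

\begin{theorem}\label{thm:min}
Let $G$ be a minimal abelian group. Then:
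\begin{alphlist}
\item {\rm(\cite{PS})} $G$ is precompact;
\item {\rm(\cite{Steph,Bana})} $G\cap H\ne\{0\}$ for every non-zero closed subgroup $H$ of $\widetilde G$;
\item {\rm(\cite{DP})} if $G$ is totally minimal, then $G\cap H$ is dense in $H$ for every closed subgroup $H$ of $\widetilde G$.
\end{alphlist}
\end{theorem}

\section{Quasi-convex subsequences}\label{sect:sub}

This section contains the proofs of Theorems~\ref{thm:sub} and~\ref{thm:MAP}. We begin by constructing the approximate coordinate characters. Below, $\delta_{nl}$ is the Kronecker symbol.

\begin{lemma}\label{lemma:select}
Let $\{a_j\}$ be a null sequence in $G$, and suppose that $\psi_j(a_j)\to\theta\in\T$ for some $\psi_j\in\widehat G$. For every $\varepsilon>0$, there are a subsequence $\{x_n\}$ of $\{a_j\}$ and characters $\chi_n$ such that
\begin{equation}\label{eq:select}
\|\chi_n(x_l)-\delta_{nl}\theta\|\le 2^{-n}\varepsilon\qquad\text{for all } n,l\ge1.
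\end{equation}
\end{lemma}

\begin{proof}
We choose $x_n$ and $\chi_n$ recursively, discarding finitely many terms of $\{a_j\}$ at each stage. Suppose that $x_1,\ldots,x_{n-1}$ have been chosen. Since $\T^{n-1}$ is compact, there is an infinite set $J$ of remaining indices such that
\[
\|(\psi_j-\psi_i)(x_l)\|\le2^{-n}\varepsilon\qquad\text{for all } i,j\in J \text{ and } l<n.
\]
Fix $i\in J$. As $\psi_i(a_j)\to0$, one has $(\psi_j-\psi_i)(a_j)\to\theta$. Thus, for a large enough $j\in J$, the choice $x_n:=a_j$ and $\chi_n:=\psi_j-\psi_i$ satisfies \eqref{eq:select} for $l\le n$. Now discard the terms of index at most $j$, and the finitely many terms $a_k$ with $\|\chi_n(a_k)\|>2^{-n}\varepsilon$. This secures \eqref{eq:select} for $l>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Denote the group by $G$. After passing to a subsequence, one of the following holds:
\begin{itemize}[itemsep=0pt,topsep=3pt]
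\item[(I)] all $a_j$ have the same finite order $m\ge4$;
\item[(II)] the orders of the $a_j$ (possibly infinite) tend to infinity; in this case, we put $m:=5$.
\end{itemize}
Since $G$ is MAP, the subgroup $\{\chi(a_j)\mid\chi\in\widehat G\}$ of $\T$ is annihilated by the same integers as $a_j$. So it is cyclic of the same order as $a_j$ if that order is finite, and it is dense otherwise. In both (I) and (II), we may therefore pick $\psi_j\in\widehat G$ with $\psi_j(a_j)\to\frac1m$.

Apply Lemma~\ref{lemma:select} with $\theta=\frac1m$ and $\varepsilon:=\frac1{20m}$. The errors $\rho_{nl}:=\chi_n(x_l)-\frac{\delta_{nl}}m$ satisfy
\begin{equation}\label{eq:err}
\sum_n\|\rho_{nl}\|\le\varepsilon\qquad\text{for every } l.
\end{equation}
In case (I), all $\rho_{nl}$ vanish, because they are multiples of $\frac1m$ and $\varepsilon<\frac1m$.

Put $S:=\{0\}\cup\{\pm x_n\mid n\ge1\}$. This set is infinite, since the $x_n$ are non-zero and tend to $0$. Let $y\in Q(S)$. We show that $y\in S$ by three applications of Lemma~\ref{lemma:sum}.

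\smallskip
\emph{Step 1: Rounding the coordinates of $y$.}
By \eqref{eq:err}, the inequality $\sum_n\|m\chi_n(x)\|\le m\varepsilon=\frac1{20}$ holds for $x\in S$. By Lemma~\ref{lemma:sum} with $N=5$, it holds for $x=y$. The distance from $t\in\T$ to the nearest multiple of $\frac1m$ is $\|mt\|/m$. Hence, there are integers $k_n$ such that $|k_n|\le\frac m2$ and
\begin{equation}\label{eq:round}
\sum_n\Bigl\|\chi_n(y)-\frac{k_n}m\Bigr\|\le\varepsilon.
\end{equation}

\emph{Step 2: The rounded coordinates are those of a point of $S$.}
Put $r:=\lfloor\frac m4\rfloor$, so that $4r\le m\le 7r$. The sum $\sum_n\|\chi_n(x_l)\|$ equals $\frac1m$ in case (I), and is at most $\frac15+\frac1{100}$ in case (II). In both cases, it is at most $\frac1{4r}$. By Lemma~\ref{lemma:sum} with $N=r$, one has $\sum_n\|\chi_n(y)\|\le\frac1{4r}$, and so by \eqref{eq:round},
\[
\sum_n|k_n|\le \frac m{4r}+m\varepsilon\le\frac74+\frac1{20}<2.
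\]
Thus, at most one $k_n$ is non-zero, and that one is $\pm1$. Consequently, $s:=\sum_nk_nx_n$ belongs to $S$. By \eqref{eq:err}, the estimate \eqref{eq:round} also holds with $s$ in place of $y$, whence
\begin{equation}\label{eq:close}
\sum_n\|\chi_n(y-s)\|\le2\varepsilon.
\end{equation}

\emph{Step 3: $y=s$.}
Let $\chi\in\widehat G$. Choose integers $v_n$ with $|v_n|\le\frac m2$ such that $\frac{v_n}m$ is a multiple of $\frac1m$ nearest to $\chi(x_n)$. Since $\chi(x_n)\to0$, only finitely many $v_n$ are non-zero, and $\psi:=\chi-\sum_nv_n\chi_n$ is a character. One has
\[
\psi(x_l)=\Bigl(\chi(x_l)-\frac{v_l}m\Bigr)-\sum_nv_n\rho_{nl}.
\]
This is $0$ in case (I), and its norm is at most $\frac1{10}+\frac2{100}<\frac18$ in case (II). By Lemma~\ref{lemma:sum} with $N=2$, both $\|\psi(y)\|$ and $\|\psi(s)\|$ are at most $\frac18$. Therefore, by \eqref{eq:close},
\[
\|\chi(y-s)\|\le\frac18+\frac18+\frac m2\cdot2\varepsilon=\frac3{10}<\frac13.
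\]
This bound holds for every $\chi\in\widehat G$. On the other hand, repeated doubling carries every non-zero element of $\T$ into $[\frac13,\frac23]$. So the subgroup $\{\chi(y-s)\mid\chi\in\widehat G\}$ of $\T$ is zero. As $G$ is MAP, it follows that $y=s\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MAP}]
(i) $\Rightarrow$ (ii): If (ii) fails, then there are null sequences $\{u_j\}$ and $\{w_j\}$ such that $2u_j\ne0$ and $3w_j\ne0$ for every $j$. If $3u_j=0$ and $2w_j=0$, then $u_j+w_j$ has order $6$. So for every $j$, one of $u_j$, $w_j$, $u_j+w_j$ lies outside $G[2]\cup G[3]$; call it $a_j$. The sequence $\{a_j\}$ is null, and by Theorem~\ref{thm:sub}, (i) fails.

(ii) $\Rightarrow$ (i): Let $G[p]$ be sequentially open, where $p\in\{2,3\}$. Assume that $\{x_n\}$ is a null sequence for which $S:=\{0\}\cup\{\pm x_n\mid n\ge1\}$ is infinite and quasi-convex. Then $S$ contains an element $a$ of order $p$. Elements of order $p$ in $\T$ have norm greater than $\frac14$, so every $\chi\in S^\triangleright$ vanishes at $a$. Thus, $a+S\subseteq Q(S)=S$, and $a$ is an accumulation point of $S$. This is impossible, because $0$ is the only accumulation point of $S$.
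\end{proof}

\section{Minimal, totally minimal, and $\boldsymbol{\omega}$-bounded groups}\label{sect:compact}

We now deduce Theorems~\ref{thm:minimal} and~\ref{thm:omega}. In view of Theorem~\ref{thm:MAP}, what remains is to understand the condition that $G[p]$ is sequentially open. We do this by looking at metrizable subgroups.

\begin{lemma}\label{lemma:finite}
Let $p$ be a prime such that $G[p]$ is sequentially open in $G$, and let $H$ be a subgroup of $G$. Then $pH$ is finite in each of the following cases:
\begin{alphlist}
\item $H$ is precompact and metrizable;
\item $H$ is compact.
\end{alphlist}
\end{lemma}

\begin{proof}
(a) The subgroup $H[p]$ is sequentially open in $H$. It is therefore open by metrizability, and of finite index by precompactness. So $pH\cong H/H[p]$ is finite.

(b) If $pH$ is infinite, then $\widehat H$ has a countable subgroup $C$ with $pC$ infinite. Extend to $\widehat H$ an embedding of $C$ into a countable divisible group. The image is a countable quotient $A$ of $\widehat H$ with $pA$ infinite. Then $\widehat A$ is a compact metrizable subgroup of $H$ with $p\widehat A$ infinite, contrary to (a).
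\end{proof}

\begin{proposition}\label{prop:bounded}
Let $G$ be a minimal abelian group such that $G[p]$ is sequentially open for some prime $p$. Then the compact group $K:=\widetilde G$ is bounded.
\end{proposition}

\begin{proof}
Assume that $K$ is unbounded. We first note that $\widehat K$ has a quotient $A$ that is an infinite subgroup of $\Q$ or of $\Q/\Z$. If $\widehat K$ is not torsion, then it has a non-zero homomorphism into $\Q$, and we take the image. Suppose that $\widehat K$ is torsion. No $K[n]$ is open, since otherwise it would have finite index, and $K$ would be bounded. By the Baire category theorem, $K$ has an element $x$ of infinite order, and we take $A:=\{\chi(x)\mid\chi\in\widehat K\}$.

As $A$ is countable, $M:=\widehat A$ is a closed metrizable subgroup of $K$. By Lemma~\ref{lemma:finite}(a), there is a positive integer $e$ such that $e(G\cap M)=0$. We claim that $A$ has a non-zero quotient $B$ with $eB=B$.
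\begin{itemize}[itemsep=0pt,topsep=3pt]
\item If $A\subseteq\Q$, then pick a prime $q\nmid e$, and let $B$ be the image of a non-zero homomorphism from $A$ into the divisible $q$-group $\Z(q^\infty)$.
\item If $A\subseteq\Q/\Z$, then $A$ is the direct sum of its primary components $A_q\subseteq\Z(q^\infty)$. Since $A$ is infinite, either $A_q\neq0$ for some $q\nmid e$, or some $A_q$ is infinite and hence equal to $\Z(q^\infty)$. Let $B$ be this component.
\end{itemize}
Now $H:=\widehat B$ is a non-zero closed subgroup of $M$, and $H[e]=\{0\}$, because $eB=B$. Therefore, $G\cap H\subseteq H[e]=\{0\}$, which contradicts Theorem~\ref{thm:min}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The group $G$ is precompact, so (i) $\Leftrightarrow$ (iii) by Theorem~\ref{thm:MAP}. For each prime $q$, Theorem~\ref{thm:min}(b) shows that $G$ contains all subgroups of order $q$ of $\widetilde G$. Thus, $G[q]=\widetilde G[q]$ is compact, and has the form $\Z_q^\kappa$. This gives (iii) $\Rightarrow$ (iv), and the converse is clear.

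(ii) $\Rightarrow$ (iii): By Theorem~\ref{thm:MAP}, $P[2]$ or $P[3]$ is sequentially open in $P$, and $P$ is open in $G$.

(iii) $\Rightarrow$ (ii): Let $G[p]$ be sequentially open, where $p\in\{2,3\}$. By Proposition~\ref{prop:bounded}, $G$ is bounded. So $G=P\oplus F$ algebraically, where $P$ is the $p$-primary component, and $F$ is the sum of the finitely many other non-zero ones. For each prime $q\ne p$, the compact group $G[q]=p(G[q])$ is finite by Lemma~\ref{lemma:finite}(b). As $F$ is a bounded direct sum of cyclic groups, it follows that $F$ is finite.

The subgroup $P$ equals $G[p^k]$ for large $k$, so it is closed. Having finite index, it is open, and $G\cong P\times F$ topologically. A strictly coarser Hausdorff group topology on $P$ would give one on $P\times F$, and so $P$ is minimal. Finally, $P[p]$ is sequentially open in $P$, and Theorem~\ref{thm:MAP} shows that all quasi-convex null sequences in $P$ are trivial.
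\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
If $pG$ is finite, then the closed subgroup $G[p]$ has finite index, and is open. This proves (iii) $\Rightarrow$ (ii). Theorem~\ref{thm:MAP} gives (ii) $\Rightarrow$ (i), and (iv) $\Rightarrow$ (iii) is clear. Suppose now that (i) holds. By Theorem~\ref{thm:MAP}, $G[p]$ is sequentially open for some $p\in\{2,3\}$.

Let $G$ be $\omega$-bounded. If $pG$ were infinite, then $pC$ would be infinite for a countable set $C\subseteq G$, and a compact subgroup containing $C$ would contradict Lemma~\ref{lemma:finite}(b). Hence, (iii) holds.

Let $G$ be totally minimal. By Proposition~\ref{prop:bounded}, every cyclic subgroup of $\widetilde G$ is finite, and by Theorem~\ref{thm:min}(c), it is contained in $G$. So $G=\widetilde G$ is compact, and $pG$ is finite by Lemma~\ref{lemma:finite}(b). Then $p\widehat G$ is finite too. Consequently, $\widehat G$ is a direct sum of finite cyclic groups, all but finitely many of which have order $p$. Passing to the dual yields (iv).
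\end{proof}

\end{document}
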